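\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\KK}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\pp}{\mathfrak p}
\newcommand{\pred}{\preccurlyeq}
\newcommand{\define}[1]{{\bf #1}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\spn}{span}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\begin{document}

\title[Wasserstein stability beyond two parameters]{Wasserstein stability of multiparameter persistent homology beyond two parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

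\begin{abstract}
Persistent homology is useful in data analysis because small changes to a filtration cause small changes to its invariants. With one or two parameters this is known in a strong form: the Hilbert function is Lipschitz for the $1$-Wasserstein distance, and the homology module is Lipschitz for the $p$-presentation distance, with constants that do not depend on the complex. Whether either statement holds with $r\ge3$ parameters has been open. We show that both fail, already for planar graphs, and that for cell complexes with $N$ cells the best constants have order exactly $N^{r-2}$ and $N^{(r-2)/p}$. We also find the statement that does extend. The Hilbert function is stable, independently of the complex, against test functions with $r-1$ bounded derivatives, and $r-2$ derivatives do not suffice. The proofs analyze the modules supported on a coordinate hyperplane that appear when a single cell moves. The instability comes from their associated primes of height at least three.
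\end{abstract}

\maketitle

\section{Introduction}

In \cite{OS}, Oudot and Scoccola proved a Wasserstein stability theorem for Hilbert functions of persistence modules. In the form given by Loiseaux, Scoccola, Carri\`ere, Botnan and Oudot \cite{LSCBO}, it says that two filtrations $f,g$ of a finite complex by $r\le 2$ parameters satisfy
\begin{equation}\label{E:OS}
\|\mu_{H_i(f)}-\mu_{H_i(g)}\|_{\mathrm{KR}}\le r\,\|f-g\|_1 .
\end{equation}
Here $\mu_M$ is the numerator of the multigraded Hilbert series of $M$, viewed as a signed measure on $\R^r$, and $\|\cdot\|_{\mathrm{KR}}$ is the Kantorovich--Rubinstein norm. The extension to $r>2$ is recorded as an open problem in \cite{LSCBO}. The stability theorem of Bjerkevik and Lesnick \cite{BL} for the $p$-presentation distance $d^p_I$ is likewise restricted to $r\le2$.

We settle both problems, over every field. For complexes with $N$ cells, the results are as follows.
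\begin{enumerate}
\item For $r\ge3$, inequality \eqref{E:OS} fails whatever constant replaces $r$. It fails already for $H_0$ of planar graphs of maximum degree three (Theorem \ref{T:lower}).
\item Let $\|\cdot\|_{-s}$ be the norm dual to test functions with $s$ bounded derivatives, so that $\|\cdot\|_{-1}=\|\cdot\|_{\mathrm{KR}}$. For filtrations with values in $[0,1]^r$ and $1\le s\le r-1$,
\[
\|\mu_{H_i(f)}-\mu_{H_i(g)}\|_{-s}\le 2^{r-1}N^{r-1-s}\,\|f-g\|_1 ,
\]
and the power of $N$ is optimal (Theorems \ref{T:upper} and \ref{T:lower}). The case $s=r-1$ does not involve $N$, and for $r=2$ it is \eqref{E:OS}. So each further parameter costs exactly one derivative.
\item For $1\le p<\infty$, the best constant $C$ in $d_I^p(H_i(f),H_i(g))\le C\|f-g\|_p$ has order $N^{(r-2)/p}$ when $i\ge2$. For $r\ge 3$ it is unbounded already for $H_1$ of planar graphs (Theorem \ref{T:pres}).
\end{enumerate}

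Our method can be described in the language of Harrington, Otter, Schenck and Tillmann \cite{HOST}. They stratify a multigraded module by its associated primes, which correspond to coordinate subspaces, and measure the part on each stratum by its Hilbert series. We study the \emph{change} in homology when one cell moves in one direction. That change lives on a coordinate hyperplane, and we call it a wall module. With two parameters the only deeper stratum is a point on a line. With three or more, a wall can carry a large staircase, and every corner of the staircase moves with the cell. Table \ref{Tab} gives the dictionary.

\begin{table}[h]
\caption{Stability questions and the algebra of a wall. Here $J$ is a monomial ideal in the ring $S'$ of polynomials in all variables but $x_j$.}\label{Tab}
\begin{footnotesize}
\begin{tabular}{ll}
\toprule
persistent homology & commutative algebra\\
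\midrule
one cell moves in direction $j$ & the modules $J$ and $S'/J$, annihilated by $x_j$\\
cost for the Hilbert function & numerator of the Hilbert series of $J$ or $S'/J$\\
cost for the presentation distance & generators and relations of $J$\\
cost at most $2$, as for $r=2$ & $S'/J$ has no associated prime of height $\ge3$\\
cost of largest order & $J$ is a power of the maximal ideal of $S'$\\
\bottomrule
\end{tabular}
\end{footnotesize}
\end{table}

\subsection{Stability of persistent homology}
Classical stability theorems bound the largest change in an invariant by the largest change in the filtration. Many summaries used in statistics add up contributions from all features, and for these one needs to bound the total change. With one parameter this is done by the cellular Wasserstein stability theorem of Skraba and Turner \cite{ST}. With several parameters there is no barcode \cite{CZ}, and the measure $\mu_M$ is a computable substitute. On a fixed complex some Lipschitz constant always exists. The content of \eqref{E:OS} is that the constant does not grow with the size of the data.

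\subsection{Related work}
The following results and techniques are closest to ours.
\begin{itemize}
\item Signed barcodes: \cite{OS} proves bottleneck stability of multigraded Betti numbers for every $r$, and $1$-Wasserstein stability with respect to $d_I^1$ for $r\le2$. Corollary \ref{C:betti} shows that for $r\ge3$ there is no $p$-Wasserstein version with $p<\infty$.
\item Vectorizations: \cite{LSCBO} deduces from \eqref{E:OS} the stability of convolutions of $\mu_M$ with a kernel. For arbitrary $r$ it proves the analogue of \eqref{E:OS} for the Euler characteristic. Corollary \ref{C:conv} gives stability of smooth convolutions in each homological degree for every $r$.
\item Presentation distances: \cite{BL} defines $d_I^p$ and proves its stability for $r\le2$, using that kernels of maps between free modules are then free. Our upper bound for $d_I^p$ follows the interpolation scheme of \cite{ST,BL}.
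\item Test functions: the norms $\|\cdot\|_{-s}$ are variants of Zolotarev's metrics \cite{Zo}. The integration by parts in Lemma \ref{L:main} is that of the Hlawka--Zaremba identity in discrepancy theory \cite{Za}.
\item Constructions: our extremal complexes encode a threshold condition by polynomial divisibility, as in secret sharing \cite{Sh,AB}. We realize matrices by complexes as in \cite[\S2.3]{HOST}, and reduce their size by a radix conversion like the one in \cite{GM}.
\end{itemize}

\subsection{Structure of paper}
\begin{itemize}
\item Section \ref{S:prelim} recalls the invariants and distances.
\item Section \ref{S:walls} introduces wall modules and proves the stability theorem.
\item Section \ref{S:threshold} constructs complexes with large walls, shows that the theorem is sharp, and gives an example.
\item Section \ref{S:pres} treats the presentation distance, by passing to one-parameter modules along diagonal lines.
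\item Section \ref{S:conclusion} lists what remains open.
\end{itemize}

\section{Multiparameter persistence and Hilbert measures}\label{S:prelim}

Throughout, $\KK$ is a field, $r\ge2$, $m=r-1$, $1\le p<\infty$, and $S=\KK[x_1,\dots,x_r]$. We write $\pred$ for the coordinatewise order, $e_j$ for the standard basis vectors, $\one=(1,\dots,1)$, and $|u|=\sum_ju_j$ for $u\in\N^m$.

\subsection{Filtrations and presentations}

\begin{defn}
A \define{filtration} of a finite CW complex $X$ is a map $f$ from the cells of $X$ to $\R^r$ such that, for every $u$, the cells $\tau$ with $f(\tau)\pred u$ form a subcomplex $X^f_u$. We write $H_i(f)$ for the persistence module $u\mapsto H_i(X^f_u;\KK)$, and
\[
\|f-g\|_p=\Big(\sum_\tau\sum_j|f_j(\tau)-g_j(\tau)|^p\Big)^{1/p}.
\]
\end{defn}

A \define{presentation} is a finite matrix over $\KK$ whose rows and columns carry labels in $\R^r$, such that an entry is nonzero only if its row label is $\pred$ its column label. It presents the module whose value at $u$ is the cokernel of the submatrix with labels $\pred u$. All our modules have a presentation.

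\begin{defn}[\cite{BL}]
For presentations $P,P'$ with the same matrix, let $d^p(P,P')$ be the $\ell^p$ distance between their lists of label coordinates. The \define{$p$-presentation distance} $d_I^p(M,M')$ is the infimum of $\sum_{k=1}^q d^p(P_k,P'_k)$ over all chains $M=M_0,\dots,M_q=M'$ in which $P_k$ presents $M_{k-1}$, $P'_k$ presents $M_k$, and $P_k,P_k'$ have the same matrix.
\end{defn}

For one-parameter modules, the \define{$p$-Wasserstein distance} $W_p$ is the least $\ell^p$ norm of the endpoint displacements in a partial matching of the barcodes. Both endpoints of an unmatched bar are moved to its midpoint. This distance satisfies the triangle inequality. We use one stability result from the literature.

\begin{thm}[\cite{BL}; see also \cite{ST}]\label{T:oneparam}
If one-parameter modules $M,M'$ have presentations $P,P'$ with the same matrix, then $W_p(M,M')\le d^p(P,P')$.
\end{thm}

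\subsection{The Hilbert measure}

A \define{grid} is a product $\Gamma=\Gamma_1\times\dots\times\Gamma_r$ of finite subsets of $\R$. A function $G\colon\R^r\to\Z$ is a \define{step function on $\Gamma$} if $G(u)$ depends only on the sets $\Gamma_j\cap(-\infty,u_j]$, and vanishes when one of them is empty. There is then a unique finitely supported signed measure $\mu_G$ with
\[
\mu_G(\{v:v\pred u\})=G(u)\quad\text{for all }u .
\]
It is supported on $\Gamma$ and equals $\Delta_1\cdots\Delta_rG$, where $\Delta_j$ is the backward difference along $\Gamma_j$.

\begin{defn}
The \define{Hilbert measure} $\mu_M$ of a module $M$ is the measure of its Hilbert function $u\mapsto\dim M_u$.
\end{defn}

The measure $\mu_M$ is the alternating sum of the multigraded Betti numbers. For an $\N^r$-graded $S$-module, the Hilbert series is $\sum_u\mu_M(\{u\})\,t^u/\prod_j(1-t_j)$.

\begin{defn}
For an integer $s\ge1$, a smooth function $\varphi\colon\R^r\to\R$, and a finitely supported signed measure $\mu$ of total mass zero, put
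\[
\|\varphi\|_s=\max_{1\le|\alpha|\le s}\ \sup|\partial^\alpha\varphi|,\qquad
\|\mu\|_{-s}=\sup_{\|\varphi\|_s\le1}\int\varphi\,d\mu .
\]
\end{defn}

By Kantorovich duality, $\|\mu\|_{-1}=\|\mu\|_{\mathrm{KR}}$ is the least cost of transporting the positive part of $\mu$ to its negative part, for the $\ell^1$ metric on $\R^r$.

\section{Walls, associated primes and stability}\label{S:walls}

\subsection{Wall modules}
Consider vectors $v_1,\dots,v_N$ in a vector space, with arbitrary labels $a_1,\dots,a_N\in\R^r$. Their \define{rank function} and \define{nullity function} are
\[
\rho(u)=\dim\spn\{v_k:a_k\pred u\},\qquad z(u)=\#\{k:a_k\pred u\}-\rho(u).
\]
The Hilbert function of $H_i(f)$ is the nullity function of the boundaries of the $i$-cells, minus the rank function of the boundaries of the $(i+1)$-cells. The Hilbert function of a presented module has the same form: take a zero vector for each row, and then the columns.

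Suppose that the $j$th coordinate of one label $a_k$ is raised from $b$ to $b'$, and call the new functions $\rho',z'$. Write points as $(t,w)$, where $t$ is the $j$th coordinate and $w\in\R^m$. Let $\hat a_k\in\R^m$ consist of the other coordinates of $a_k$, and put
\[
O=\{w:\hat a_k\pred w\},\qquad
U_t=\big\{w\in O: v_k\in\spn\{v_h:h\ne k,\ a_h\pred(t,w)\}\big\}.
\]
The set $U_t$ is closed under going up.

\begin{lem}\label{L:wall}
The functions $D=z-z'$ and $D=\rho-\rho'$ vanish for $t\notin[b,b')$. For $t\in[b,b')$, the slice $D(t,\cdot)$ is the indicator of $U_t$ in the first case and of $O\setminus U_t$ in the second. In both cases, for every smooth $\varphi$,
\begin{equation}\label{E:wall}
\int\varphi\,d\mu_D=-\int_b^{b'}\Big(\int\partial_j\varphi(t,w)\,d\mu_{D(t,\cdot)}(w)\Big)\,dt .
\end{equation}
\end{lem}

\begin{proof}
The vectors present at $(t,w)$ change only if $t\in[b,b')$ and $w\in O$, and then $v_k$ is removed. This lowers the nullity by one if $w\in U_t$, and the rank by one otherwise. Choose $b=t_0<\dots<t_q=b'$ so that $D(t,\cdot)$ is independent of $t$ on each $[t_h,t_{h+1})$. Then
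\[
\mu_D=\sum_h(\delta_{t_h}-\delta_{t_{h+1}})\otimes\mu_{D(t_h,\cdot)},
\]
and \eqref{E:wall} follows from the fundamental theorem of calculus.
\end{proof}

Number the grid values of the labels consecutively, starting from the corner of $O$. Then $U_t$ becomes the set of exponents of a monomial ideal $J\subseteq S'=S/(x_j)$.

\begin{defn}
We call the $S$-modules $J$ and $S'/J$ the \define{wall modules} of the move at time $t$.
\end{defn}

The measures on the right of \eqref{E:wall} are the Hilbert measures of the wall modules over $S'$. Each wall module equals its own local cohomology $H^0_\pp$ for $\pp=(x_j)$, so in the terminology of \cite{HOST} it is supported on the stratum $c_\pp$. The two $c_\pp$-ranks add up to one. Large measures can therefore only come from the deeper strata.

\begin{prop}\label{P:ass}
If the $S$-module $S'/J$ has no associated prime of height at least three, then the Hilbert measures of both wall modules have total variation at most $2$.
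\end{prop}

\begin{proof}
The cases $J=0$ and $J=S'$ are clear. Otherwise every associated prime of $J$ in $S'$ has height one, so it is generated by a variable. The primary components of $J$ are then powers of variables, and $J$ is generated by one monomial $x^w$. The two numerators are $t^w$ and $1-t^w$.
\end{proof}

For $r=2$ the hypothesis always holds, which explains \eqref{E:OS}.

\subsection{The stability theorem}
In general the measure of a wall can be large. However, its atoms cancel against smooth functions.

\begin{lem}\label{L:main}
Let $0\le q<d$. Let $G\colon\R^d\to\{0,1\}$ be a step function on a grid in $[0,1]^d$ with at most $N$ values on each axis. Suppose that on every line parallel to the last axis, $G$ is the indicator of an interval, possibly empty or unbounded. If $\psi$ is smooth and $|\partial^\alpha\psi|\le1$ for $0\le|\alpha|\le q$, then
\[
\Big|\int\psi\,d\mu_G\Big|\le2^dN^{d-1-q}.
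\]
\end{lem}

\begin{proof}
We use induction on $q$. The function $\Delta_dG$ has at most two nonzero values, each $\pm1$, on each of at most $N^{d-1}$ grid lines. Each further difference at most doubles the $\ell^1$ norm. So $\mu_G$ has total variation at most $2^dN^{d-1}$, which proves the case $q=0$.

Let $q\ge1$, and write points as $(y,w)$ with $y$ the first coordinate. The measure $\mu_{G(y',\cdot)}$ is the projection of the restriction of $\mu_G$ to $\{y\le y'\}$. Integrating the identity $\psi(y,w)=\psi(1,w)-\int_y^1\partial_1\psi(y',w)\,dy'$ against $\mu_G$ therefore gives
\[
\int\psi\,d\mu_G=\int\psi(1,\cdot)\,d\mu_{G(1,\cdot)}-\int_0^1\Big(\int\partial_1\psi(y',\cdot)\,d\mu_{G(y',\cdot)}\Big)\,dy'.
\]
The induction hypothesis for $(d-1,q-1)$ bounds each of the two terms by $2^{d-1}N^{d-1-q}$.
\end{proof}

\begin{thm}\label{T:upper}
Let $1\le s\le r-1$.
\begin{enumerate}[label=(\roman*)]
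\item If $f,g$ are filtrations with values in $[0,1]^r$ of a CW complex with $N$ cells, then for every $i$
\[
\|\mu_{H_i(f)}-\mu_{H_i(g)}\|_{-s}\le2^{r-1}N^{r-1-s}\,\|f-g\|_1 .
\]
\item If $M$ and $M'$ have presentations with labels in $[0,1]^r$ and $d^1_I(M,M')<\infty$, then
\[
\|\mu_M-\mu_{M'}\|_{-(r-1)}\le2^{r-1}\,d^1_I(M,M').
\]
\end{enumerate}
\end{thm}

\begin{proof}
(i) Pass from $f$ to $g$ by changing one coordinate of one label at a time. The intermediate labellings need not be filtrations, but their rank and nullity functions are defined. A given cell occurs in at most one of the two functions that make up the Hilbert function of $H_i$.

Let $\|\varphi\|_s\le1$. In \eqref{E:wall}, each slice $D(t,\cdot)$ satisfies the hypotheses of Lemma \ref{L:main} with $d=r-1$, and $\psi=\partial_j\varphi(t,\cdot)$ satisfies them with $q=s-1$. So a step from $b$ to $b'$ changes the integral of $\varphi$ by at most $2^{r-1}N^{r-1-s}|b'-b|$. Now sum over the steps.

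(ii) The same argument applies to two presentations $P,P'$ with the same matrix and labels in the cube. For $s=r-1$ it gives the bound $2^{r-1}d^1(P,P')$, whatever the size of the matrix.

A chain of presentations may leave the cube, so let $c\colon\R^r\to[0,1]^r$ be the nearest point map. Applying $c$ to the labels gives presentations again and does not increase $d^1$. If $u$ has a negative coordinate, then $c(a)\pred u$ never holds. Otherwise $c(a)\pred u$ holds exactly when $a_j\le u_j$ for all $j$ with $u_j<1$. Hence, if $P$ presents $L$, the relabelled presentation has Hilbert measure $c_*\mu_L$, which depends only on $L$. The triangle inequality along a chain gives
\[
\|c_*\mu_M-c_*\mu_{M'}\|_{-(r-1)}\le2^{r-1}d_I^1(M,M').
\]
Finally, $c_*$ fixes $\mu_M$ and $\mu_{M'}$, since they are supported in the cube.
\end{proof}

For $s=1$ the restriction to the cube in (i) can be removed by rescaling. Taking $\varphi=\kappa(x-\cdot)$ and $s=r-1$ gives the following consequence for the convolution vectorization of \cite{LSCBO}.

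\begin{cor}\label{C:conv}
Let $\kappa$ be a smooth kernel with $\|\kappa\|_{r-1}<\infty$, such as a Gaussian. For filtrations $f,g$ of any finite complex, with values in $[0,1]^r$,
\[
\sup\big|\kappa*\mu_{H_i(f)}-\kappa*\mu_{H_i(g)}\big|\le2^{r-1}\|\kappa\|_{r-1}\,\|f-g\|_1 .
\]
\end{cor}

\section{Threshold complexes and sharpness}\label{S:threshold}

In this section $r\ge3$. We build complexes with a wall whose ideal is the $n$th power of the maximal ideal of $S'$. This ideal has
\[
R=\binom{n+r-2}{r-2}\ge\frac{n^{r-2}}{(r-2)!}
\]
minimal generators. Implied constants may depend on $r$, on the homological degree, and on the characteristic of $\KK$.

\subsection{Threshold complexes}

\begin{defn}
Let $n\ge1$ and $i\ge0$. An \define{$n$-threshold complex in degree $i$} is a finite CW complex $Y$ of dimension $i+1$, with an $(i+1)$-cell $\sigma$ and a filtration $h$ with values in $\{0,\dots,n\}^m$. We require that $h$ vanish on $\sigma$ and on the $i$-skeleton, and that for $u\in\N^m$ the complex $Y'_u=Y^h_u\setminus\sigma$ satisfy:
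\begin{enumerate}[label=(T\arabic*)]
\item $\partial\sigma$ is a boundary in $Y'_u$ if and only if $|u|\ge n$;
\item $H_{i+1}(Y'_u)=0$ if $|u|\le n$.
\end{enumerate}
For $c,\varepsilon>0$, the \define{associated pair} of $r$-parameter filtrations is $f=(0,c\,h)$ and the filtration $g$ that agrees with $f$ except that $g(\sigma)=\varepsilon e_1$.
\end{defn}

\begin{lem}\label{L:ladder}
There is an $n$-threshold complex in degree $0$ that is a planar simple graph of maximum degree at most three, with $5R+3$ cells.
\end{lem}

\begin{proof}
Take a ladder with $R+1$ rungs. Its vertices and its two rails have label $0$. One rung is $\sigma$, and the others are labelled by the $R$ vectors $w\in\N^m$ with $|w|=n$. The two rails are connected in $Y'_u$ if and only if some such $w$ satisfies $w\pred u$, that is, if and only if $|u|\ge n$. If $|u|\le n$, then $Y'_u$ has at most one rung and is a forest.
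\end{proof}

In higher degrees far fewer cells suffice. Let $\ell$ be the characteristic of $\KK$ if it is positive, and let $\ell=2$ otherwise.

\begin{lem}\label{L:small}
Let $i\ge1$.
\begin{enumerate}[label=(\roman*)]
\item For every $n$ there is an $n$-threshold complex in degree $i$ with $O(n)$ cells.
\item If $n>1$ is a power of $\ell$, there is an $n$-threshold complex in degree $i$ whose associated pairs can be realized, with the same homology modules, on a simplicial complex with $O(n\log n)$ simplices. In this realization $\sigma$ is replaced by $O(1)$ simplices.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Fix $e$ such that $\F_\ell[y]$ contains $m$ distinct monic irreducible polynomials $q_1,\dots,q_m$ of degree $e$. Let $V$ be the space of polynomials of degree less than $en$. For each $j$, every $A\in V$ has a unique expansion
\[
A=\sum_{a=0}^{n-1}A_{j,a}\,q_j^a,\qquad\deg A_{j,a}<e .
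\]
For $0\le b<e$, let $\lambda_{j,a,b}(A)$ be the coefficient of $y^b$ in $A_{j,a}$. Let $\lambda_*(A)$ be the coefficient of $y^{en-1}$ in $A$. Put $\Lambda_u=\{\lambda_{j,a,b}:a<u_j\}$.

The common kernel of $\Lambda_u$ consists of the multiples of $\prod_jq_j^{u_j}$ in $V$. It has dimension $\max(0,e(n-|u|))$, and it contains a polynomial of degree $en-1$ when $|u|<n$. Therefore:
\begin{itemize}
\item if $|u|\le n$, then $\Lambda_u$ is linearly independent;
\item if $|u|<n$, then $\Lambda_u$ together with $\lambda_*$ is linearly independent;
\item if $|u|\ge n$, then $\Lambda_u$ spans $V^*$.
\end{itemize}
Write the functionals as vectors in $\F_\ell^{en}$ and lift them to $\Z^{en}$. Each of the three statements says that a matrix has a maximal minor that is nonzero modulo $\ell$. So all three hold over $\KK$, for any choice of lifts.

Take a wedge of $en$ spheres of dimension $i$. For each $\lambda_{j,a,b}$, attach an $(i+1)$-cell with label $(a+1)e_j$ whose cellular boundary is the lifted vector. Attach $\sigma$ with boundary the lift of $\lambda_*$. The three statements give (T1) and (T2). There are $(m+1)en+2$ cells.

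(ii) We first compute all $\lambda_{j,a,b}(A)$ from the coefficients of $A$ with $O(n\log n)$ instructions. Each instruction defines a new variable $\xi=\xi'+\gamma\xi''$ from earlier ones, with $\gamma\in\{0,\dots,\ell-1\}$.

Over $\F_\ell$ the polynomial $q_j^{\ell^k}=q_j(y^{\ell^k})$ has at most $e+1$ terms. So long division by it, applied $\ell-1$ times, expands a polynomial of degree less than $e\ell^{k+1}$ in base $q_j^{\ell^k}$ using $O(\ell^{k+1})$ instructions. Start with $\ell^{k+1}=n$ and recurse on the $\ell$ digits. Each of the $\log_\ell n$ levels costs $O(n)$ instructions.

Now take a wedge of $i$-spheres, one for each variable, including the $en$ inputs. Attach the following $(i+1)$-cells:
\begin{itemize}
\item for each instruction, a cell with label $0$ and boundary $\xi-\xi'-\gamma\xi''$;
\item for each $\lambda_{j,a,b}$, a cell with label $(a+1)e_j$, whose boundary is the sphere of the variable that holds this value;
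\item the cell $\sigma$, whose boundary is the sphere of the input $\lambda_*$.
\end{itemize}
The boundaries of the instruction cells are unitriangular, hence independent. The quotient by their span is free on the inputs. In this quotient the other boundaries are integer lifts of $\lambda_{j,a,b}$ and $\lambda_*$. So (T1) and (T2) follow as in (i).

Each cell is attached to a wedge of at most three spheres, with degrees of absolute value at most $\ell$. Thus only finitely many attaching maps are needed, independently of $n$. Triangulate each sphere as the boundary of a simplex, and fix a simplicial approximation of each attaching map. Replace every $(i+1)$-cell by the corresponding simplicial mapping cone, and give the new simplices the label of the cell. This uses $O(1)$ simplices per cell and does not change the homology modules.
\end{proof}

\subsection{Lower bounds}

\begin{lem}\label{L:diff}
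Let $f,g$ be an associated pair of an $n$-threshold complex in degree $i$. Then
\[
\mu_{H_{i+1}(f)}-\mu_{H_{i+1}(g)}=(\delta_0-\delta_\varepsilon)\otimes\nu,\qquad
\mu_{H_i(f)}-\mu_{H_i(g)}=(\delta_0-\delta_\varepsilon)\otimes(\nu-\delta_0),
\]
where $\nu$ is supported on $\{cw:w\in\N^m,\ |w|\ge n\}$ and has mass $1$ at each $cw$ with $|w|=n$.
\end{lem}

\begin{proof}
The two filtrations differ at $(t,w)$ only when $0\le t<\varepsilon$ and $w\succcurlyeq0$, and there they differ by $\sigma$. Let $U=\{w\succcurlyeq0:\sum_j\lfloor w_j/c\rfloor\ge n\}$. By (T1), adding $\sigma$ raises $\dim H_{i+1}$ by one if $w\in U$, and lowers $\dim H_i$ by one otherwise. So the formulas hold with $\nu$ the measure of the indicator of $U$. The mixed difference of this indicator at $cw$ is $0$ for $|w|<n$ and $1$ for $|w|=n$.
\end{proof}

\begin{thm}\label{T:lower}
Let $r\ge3$ and $1\le s\le r-2$. Consider the ratio
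\[
\|\mu_{H_i(f)}-\mu_{H_i(g)}\|_{-s}\,/\,\|f-g\|_1
\]
for filtrations $f\neq g$ with values in $[0,1]^r$.
\begin{enumerate}[label=(\roman*)]
\item For $i\ge1$, its supremum over CW complexes with at most $N$ cells is $\Theta(N^{r-1-s})$. Over simplicial complexes with at most $N$ simplices, the supremum is $\Omega((N/\log N)^{r-1-s})$.
\item For $i=0$ and for $i=1$, it is unbounded on planar graphs of maximum degree three.
\item Theorem \ref{T:upper}(ii) becomes false if $\|\cdot\|_{-(r-1)}$ is replaced by $\|\cdot\|_{-s}$, whatever the constant.
\end{enumerate}
\end{thm}

\begin{proof}
Take the associated pair of an $n$-threshold complex with $c=\varepsilon=1/n$. It has values in $[0,1]^r$, and $\|f-g\|_1=1/n$. Fix a smooth function $\eta$ supported in $(-1,1)$ with $\eta(0)=1$, and put
\[
\varphi(t,w)=-n^{-s}\sin(nt)\,\eta\big(n(w_1+\dots+w_m-1)\big).
\]
Then $\|\varphi\|_s=O(1)$. Among the atoms of $\nu$ and of $\delta_0$, the last factor is nonzero only at the $R$ points $cw$ with $|w|=n$, where it equals $1$. So $\varphi$ has integral $n^{-s}R\sin1$ against both measures in Lemma \ref{L:diff}. In both homological degrees the ratio is therefore
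\[
\Omega(n^{1-s}R)=\Omega(n^{r-1-s}).
\]

For (i), use Lemma \ref{L:small} with $n$ of order $N$, respectively $N/\log N$. In the simplicial case $\|f-g\|_1$ grows only by a bounded factor. The upper bound is Theorem \ref{T:upper}. For (ii), use Lemma \ref{L:ladder} and let $n\to\infty$. For (iii), note that the incidence matrix of the ladder presents both $H_0(f)$ and $H_0(g)$, so $d_I^1(H_0(f),H_0(g))\le\|f-g\|_1$.
\end{proof}

Following \cite{OS}, let $\widehat W_p(M,M')$ be the least $\ell^p$ cost of a bijection
\[
\beta_{\mathrm{even}}(M)\sqcup\beta_{\mathrm{odd}}(M')\longrightarrow\beta_{\mathrm{even}}(M')\sqcup\beta_{\mathrm{odd}}(M).
\]
Here $\beta_{\mathrm{even}}$ and $\beta_{\mathrm{odd}}$ are the multisets of generator degrees in the even and odd terms of a minimal free resolution.

\begin{cor}\label{C:betti}
For $r\ge3$ and $p<\infty$, there is no constant $C$ with $\widehat W_p\le C\,d_I^p$.
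\end{cor}

\begin{proof}
Take $M=H_0(f)$ and $M'=H_0(g)$ for the ladder, with $c=\varepsilon=1$. Then $d_I^p(M,M')\le1$, and all Betti degrees lie in $\Z^r$. The source multiset minus the target multiset is $\mu_M-\mu_{M'}$. By Lemma \ref{L:diff}, the source has an excess at each of the $R$ points $(0,w)$ with $|w|=n$. So at least $R$ elements move by at least $1$, and $\widehat W_p(M,M')\ge R^{1/p}$.
\end{proof}

\subsection{An example}

\begin{exm}
Let $r=3$, and take the ladder with $c=\varepsilon=1/n$. It has $N=5n+8$ cells. The wall module for $H_0$ is $\KK[x_2,x_3]/(x_2,x_3)^n$. Its only associated prime is $(x_1,x_2,x_3)$, so in the language of \cite{HOST} it is transient. The numerator of its Hilbert series over $\KK[x_2,x_3]$ is
\[
1-\sum_{a=0}^nt_2^at_3^{n-a}+\sum_{a=1}^nt_2^at_3^{n+1-a},
\]
which has $2n+2$ terms. Hence $\mu_{H_0(f)}-\mu_{H_0(g)}$ consists of $2n+2$ pairs of opposite atoms at distance $1/n$, and no two atoms are closer than this. Thus
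\[
\|\mu_{H_0(f)}-\mu_{H_0(g)}\|_{\mathrm{KR}}=\frac{2n+2}{n},\qquad\|f-g\|_1=\frac1n .
\]
So for three parameters the order $N$ of Theorem \ref{T:upper} is attained by graphs. Moreover, the left side stays above $2$ while the right side tends to $0$. No modulus of continuity that is independent of the complex can therefore replace \eqref{E:OS}.
\end{exm}

\section{From several parameters to one: the presentation distance}\label{S:pres}

The distance $d_I^p$ is an infimum over chains of arbitrarily large presentations. To bound it from below we need an invariant that is Lipschitz for it. By Theorem \ref{T:lower}(iii), the Hilbert measure with the norm $\|\cdot\|_{\mathrm{KR}}$ is not such an invariant. We use barcodes instead.

\subsection{Generators along diagonal lines}
Let $r\ge3$ and fix $n$. For $w\in\N^m$ with $|w|=n$, put $\bar w=(0,w)\in\R^r$. Define one-parameter modules
\[
F_w(M)_t=M_{\bar w+t\one}\Big/\sum_{j=2}^r\im\big(M_{\bar w+t\one-e_j}\to M_{\bar w+t\one}\big),
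\qquad F(M)=\bigoplus_{|w|=n}F_w(M).
\]
The quotient discards classes born far from the line. As a result, a label can affect only one of the $R$ summands at a time.

\begin{prop}\label{P:F}
For all $M,M'$ we have $W_p(F(M),F(M'))\le2^{1/p}\,d_I^p(M,M')$.
\end{prop}

\begin{proof}
The functor $F_w$ is right exact. It sends the free module generated at $a$ to the interval module on $[b_w(a),d_w(a))$, where
\[
b_w(a)=\max_{1\le j\le r}(a_j-\bar w_j),\qquad
d_w(a)=\max\Big(b_w(a),\ 1+\min_{2\le j\le r}(a_j-\bar w_j)\Big).
\]
Both functions are piecewise linear and $1$-Lipschitz for the sup norm.

Call $a$ \emph{active} for $w$ if $b_w(a)<d_w(a)$. In that case the numbers $a_j-\bar w_j$ with $j\ge2$ differ from one another by less than $1$. If $a$ were active for both $w$ and $w'$, the coordinates of $w-w'$ would differ from one another by less than $2$. They are integers with sum zero, so $w=w'$. Thus a label is active for at most one $w$.

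Let $P,P'$ have the same matrix. Interpolating their labels linearly gives presentations $P_\theta$ of modules $M_\theta$, for $0\le\theta\le1$. Divide $[0,1]$ into finitely many closed intervals so that, in the interior of each, the set of rows and columns that are active for each $w$ is constant.

Fix one such interval $[\theta_0,\theta_1]$, and let ``active'' refer to its interior. An inactive label has $b_w=d_w$ on the whole closed interval, so its free module is sent to zero. By right exactness, for every $\theta\in[\theta_0,\theta_1]$ the module $F_w(M_\theta)$ has the following presentation. Keep the rows and columns of $P_\theta$ that are active for $w$, and replace each label $a$ by $b_w(a)$. Then, for each remaining row, add the corresponding unit column with label $d_w(a)$.

The resulting matrix does not depend on $\theta$. In the direct sum over $w$, each label of $P_\theta$ gives rise to at most two labels. Theorem \ref{T:oneparam} now yields
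\[
W_p\big(F(M_{\theta_0}),F(M_{\theta_1})\big)\le2^{1/p}(\theta_1-\theta_0)\,d^p(P,P').
\]
Sum over the intervals, and then along a chain of presentations.
\end{proof}

\subsection{Generators and relations on a wall}
For the upper bound we count how many labels of a presentation can depend on one cell. Here $r\ge2$.

\begin{lem}\label{L:count}
Let $X$ have $N$ cells, and let $h$ be a filtration each of whose coordinates is a bijection from the cells to $\{1,\dots,N\}$. Then a minimal presentation of $H_i(h)$ has its labels in $\{1,\dots,N\}^r$. For every $j$ and $k$, at most $r(r-1)N^{r-2}$ labels have $j$th coordinate $k$.
\end{lem}

\begin{proof}
Regard $M=H_i(h)$ as an $\N^r$-graded $S$-module. The labels are the degrees of $\Tor_0^S(M,\KK)$ and $\Tor_1^S(M,\KK)$, which we compute with the Koszul complex. Let $M^{(k)}$ be the slice $u_j=k$, a module over the polynomial ring $S'$ in the other variables. The part of the Koszul complex with $u_j=k$ is the cone of the map of Koszul complexes over $S'$ induced by
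\[
x_j\colon M^{(k-1)}\longrightarrow M^{(k)}.
\]
This map is an isomorphism unless $1\le k\le N$, which proves the first claim.

For $1\le k\le N$, the two slices of the filtration differ by one cell $\tau$. Their relative homology is free of rank one over $S'$ and lies in degree $\dim\tau$. The long exact sequence of the pair leaves three cases.
\begin{itemize}
\item If $\dim\tau\notin\{i,i+1\}$, the map is an isomorphism, and there are no labels.
\item If $\dim\tau=i+1$, the map is surjective with cyclic kernel, and there is at most one label.
\item If $\dim\tau=i$, the map is injective and its cokernel is a monomial ideal $J\subseteq S'$. The labels are then the degrees of $\Tor^{S'}_0(J,\KK)$ and $\Tor^{S'}_1(J,\KK)$.
\end{itemize}

In the last case, the Koszul complex of $J$ in degree $u$ is zero if $x^u\notin J$, and it is exact if $x^{u-\one}\in J$. So each line parallel to $\one$ contains at most one degree with nonzero homology. At most $mN^{m-1}$ such lines meet $\{1,\dots,N\}^m$. In each degree, the Koszul terms in positions $0$ and $1$ have total dimension at most $1+m$. This gives at most $(m+1)mN^{m-1}$ labels.
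\end{proof}

\begin{thm}\label{T:pres}
Let $1\le p<\infty$.
\begin{enumerate}[label=(\roman*)]
\item For filtrations $f,g$ of a CW complex with $N$ cells, and for every $i$,
\[
d_I^p(H_i(f),H_i(g))\le\big(r(r-1)N^{r-2}\big)^{1/p}\,\|f-g\|_p .
\]
\item For $r\ge3$ and $i\ge2$, the best constant for CW complexes with at most $N$ cells is $\Theta(N^{(r-2)/p})$. For simplicial complexes it is $\Omega((N/\log N)^{(r-2)/p})$.
\item For $r\ge3$ and $i=1$, no constant works for all planar graphs of maximum degree three.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The maps $f_\theta=(1-\theta)f+\theta g$ are filtrations. Divide $[0,1]$ into finitely many closed intervals so that, in the interior of each, every coordinate of $f_\theta$ orders the cells in a fixed way. Fix one interval $[\theta_0,\theta_1]$. Break ties first by dimension and then arbitrarily, and let $h_j(\tau)$ be the position of $\tau$ in the $j$th order. Then $h$ is a filtration as in Lemma \ref{L:count}.

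On the closed interval we have $f_{\theta,j}=\gamma_{\theta,j}\circ h_j$, for nondecreasing maps $\gamma_{\theta,j}\colon\{1,\dots,N\}\to\R$. Apply these maps to the labels of a minimal presentation of $H_i(h)$, and call the result $P_\theta$. For $u\in\R^r$ put $v_j=\#\{k:\gamma_{\theta,j}(k)\le u_j\}$. Then $X^{f_\theta}_u=X^h_v$, and a label of $P_\theta$ is $\pred u$ exactly when the original label is $\pred v$. So $P_\theta$ presents $H_i(f_\theta)$. By Lemma \ref{L:count},
\[
d^p(P_{\theta_0},P_{\theta_1})^p\le r(r-1)N^{r-2}\,\|f_{\theta_0}-f_{\theta_1}\|_p^p .
\]
Take $p$th roots and sum over the intervals.

(ii) and (iii). Take an $n$-threshold complex in degree $i-1$, and its associated pair with $c=1$ and $\varepsilon=1/2$. Put $M=H_i(f)$ and $M'=H_i(g)$. Fix $w$ with $|w|=n$.

For $t<0$, both modules vanish at $\bar w+t\one$. Let $0\le t<1$. The $f$-sublevel complex at $\bar w+t\one$ is $Y^h_w$, and $H_i(Y^h_w)\cong\KK$ by (T1) and (T2). For $j\ge2$, the sublevel complex at $\bar w+t\one-e_j$ is either empty or has $h$-level of sum $n-1$. Its $H_i$ vanishes, again by (T1) and (T2). So $F_w(M)$ has a bar that is born at $0$ and has length at least $1$. For $0\le t<1/2$ the $g$-sublevel complex at $\bar w+t\one$ is $Y'_w$, so $F_w(M')_t=0$ by (T2).

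Hence $F(M)$ has $R$ bars born at $0$ with length at least $1$, while $F(M')$ has no bar born before $1/2$. In any partial matching, the left endpoint of each of these $R$ bars moves by at least $1/2$. By Proposition \ref{P:F},
\[
d_I^p(M,M')\ge2^{-1/p}\cdot\tfrac12R^{1/p}=(R/2)^{1/p}\,\|f-g\|_p .
\]
Lemma \ref{L:small} together with (i) now gives (ii), and Lemma \ref{L:ladder} gives (iii).
\end{proof}

\begin{rmk}
For $i=0$ the constant $1$ works for every $r$, because the boundary matrix of the $1$-cells presents $H_0$. So the presentation distance is unstable exactly when $r\ge3$ and $i\ge1$, whereas the Hilbert measure is unstable for $\|\cdot\|_{\mathrm{KR}}$ in every degree once $r\ge3$.
\end{rmk}

\section{Conclusion}\label{S:conclusion}

We have shown that the Wasserstein stability theorems of Oudot--Scoccola and Bjerkevik--Lesnick do not extend beyond two parameters, and we have determined the order of growth of the best constants for cell complexes. Both failures have the same cause. Moving one cell changes homology by a module on a coordinate hyperplane, and for $r\ge3$ this module can have on the order of $N^{r-2}$ corners on deeper strata. The corners cancel against test functions with $r-1$ derivatives. In practice, this means that smooth convolutions of the Hilbert measure are stable for any number of parameters, while transport distances between Hilbert measures can amplify a perturbation by a factor that grows with the complex.

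Three finer questions remain. For simplicial complexes our upper and lower bounds have the same exponent, but they differ by a power of $\log N$. For graphs with $r\ge4$ we prove that the constants are unbounded, but we do not determine their growth. Finally, we do not decide whether $\widehat W_p\le C\,d_I^p$ holds for $r=2$ and $1<p<\infty$. By Proposition \ref{P:ass}, walls of the kind used here do not occur in that case.

\begin{thebibliography}{LSCBO23}

\bibitem[AB83]{AB} C.~Asmuth and J.~Bloom, \emph{A modular approach to key safeguarding}, IEEE Trans. Inform. Theory \textbf{29} (1983), 208--210.

\bibitem[BL21]{BL} H.~B. Bjerkevik and M.~Lesnick, \emph{$\ell^p$-distances on multiparameter persistence modules}, arXiv:2106.13589.

\bibitem[CZ09]{CZ} G.~Carlsson and A.~Zomorodian, \emph{The theory of multidimensional persistence}, Discrete Comput. Geom. \textbf{42} (2009), 71--93.

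\bibitem[GM10]{GM} S.~Gao and T.~Mateer, \emph{Additive fast Fourier transforms over finite fields}, IEEE Trans. Inform. Theory \textbf{56} (2010), 6265--6272.

\bibitem[HOST19]{HOST} H.~A. Harrington, N.~Otter, H.~Schenck and U.~Tillmann, \emph{Stratifying multiparameter persistent homology}, SIAM J. Appl. Algebra Geom. \textbf{3} (2019), 439--471.

\bibitem[LSCBO23]{LSCBO} D.~Loiseaux, L.~Scoccola, M.~Carri\`ere, M.~B. Botnan and S.~Oudot, \emph{Stable vectorization of multiparameter persistent homology using signed barcodes as measures}, Advances in Neural Information Processing Systems \textbf{36} (2023).

\bibitem[OS24]{OS} S.~Oudot and L.~Scoccola, \emph{On the stability of multigraded Betti numbers and Hilbert functions}, SIAM J. Appl. Algebra Geom. \textbf{8} (2024), 54--88.

\bibitem[Sha79]{Sh} A.~Shamir, \emph{How to share a secret}, Comm. ACM \textbf{22} (1979), 612--613.

\bibitem[ST20]{ST} P.~Skraba and K.~Turner, \emph{Wasserstein stability for persistence diagrams}, arXiv:2006.16824.

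\bibitem[Zar68]{Za} S.~K. Zaremba, \emph{Some applications of multidimensional integration by parts}, Ann. Polon. Math. \textbf{21} (1968), 85--96.

\bibitem[Zol76]{Zo} V.~M. Zolotarev, \emph{Metric distances in spaces of random variables and their distributions}, Math. USSR-Sb. \textbf{30} (1976), 373--401.

\end{thebibliography}

\end{document}
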